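\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem*{nb}{Remark}

\title{\bf Optimal trapping and global dynamics in similarity variables for the subconformal semilinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the subconformal semilinear wave equation in similarity variables, in any dimension $N\ge2$ and without symmetry. Merle and Zaag proved that a solution starting near an explicit soliton is not global, or tends to zero, or converges to a soliton at some exponential rate. We extend this trichotomy to all data with at most twice the energy of the soliton, and we find the rate, with a constant which is uniform over the family of solitons. Both the energy threshold and the rate are optimal. For arbitrary energy, we prove that global solutions are bounded and split into decoupled stationary solutions along sequences of times. The first alternative is shown to be finite-time blow-up, and the second is excluded at every blow-up point, characteristic or not.
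\end{abstract}

{\bf MSC 2020 Classification}: 35L05, 35L71, 35B44, 35B40.

{\bf Keywords}: Semilinear wave equation, blow-up, solitons, hyperbolic space.

\section{Introduction}
This paper is concerned with the equation
\begin{equation}\label{equ}
\partial_t^2u=\Delta u+|u|^{p-1}u,\qquad (u,\partial_tu)(0)\in H^1_{\rm loc,u}\times L^2_{\rm loc,u}(\R^N),
\end{equation}
where $u$ is real-valued, the spaces are the uniformly local ones, and
\[
N\ge2,\qquad 1<p<1+\frac4{N-1}.
\]

When $N=1$, blow-up was completely described by Merle and Zaag \cite{MZ07,MZ12} and by C\^ote and Zaag \cite{CZ}. When $N\ge2$, the blow-up rate is known at non-characteristic points \cite{MZ03,MZ05}. At characteristic points, \cite{MZ05} gives a weaker upper bound and no lower bound; see the recent survey \cite{Z}. The dynamics near the explicit solitons were studied in \cite{MZ16} and applied to the blow-up surface in \cite{MZ15}. Stability with explicit rates is known in stronger, unweighted norms and near a fixed soliton: see Donninger and Sch\"orkhuber \cite{DS}, Ostermann \cite{Os} and Liu \cite{Liu}. Our aim is to bring the main theorem of \cite{MZ16} to its optimal form.

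\medskip

We first fix the notation. The maximal influence domain of $u$ is the union of the cones $\{0\le t<T_0-|x-x_0|\}$ in which \eqref{equ} has a solution continuous in time with values in $H^1_{\rm loc}\times L^2_{\rm loc}$. For a blow-up solution, it has the form $\{0\le t<T(x)\}$ with $T$ finite and $1$-Lipschitz. A point $x_0$ is non-characteristic if $T(x)\ge T(x_0)-\delta|x-x_0|$ near $x_0$ for some $\delta<1$. Set
\[
\beta=\frac2{p-1},\quad \gamma=\frac{N-1}2,\quad \alpha=\beta-\gamma>0,\quad m(y)=1-|y|^2,\quad\rho=m^\alpha .
\]
The similarity variables are
\[
w_{x_0,T_0}(y,s)=(T_0-t)^\beta u(x,t),\qquad y=\frac{x-x_0}{T_0-t},\qquad s=-\log(T_0-t),
\]
and $w_{x_0}$ stands for $w_{x_0,T(x_0)}$. They turn \eqref{equ} into
\begin{equation}\label{eqw}
\partial_s^2w-\mathcal Lw+\beta(\beta+1)w+(2\beta+1)\partial_sw+2y\cdot\nabla_y\partial_sw=|w|^{p-1}w,\qquad |y|<1,
\end{equation}
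where $\mathcal Lw=\rho^{-1}\dv_y(\rho\nabla_yw-\rho(y\cdot\nabla_yw)y)$. The energy space $\cH$ (with a norm equivalent to that of \cite{MZ16}) and the energy are given by
\begin{align*}
\|(w_1,w_2)\|_\cH^2&=\int_{|y|<1}\big(|\nabla_yw_1|^2-(y\cdot\nabla_yw_1)^2+\beta(\beta+1)w_1^2+w_2^2\big)\rho\,dy,\\
E(w_1,w_2)&=\frac12\|(w_1,w_2)\|_\cH^2-\frac1{p+1}\int_{|y|<1}|w_1|^{p+1}\rho\,dy .
\end{align*}
We write $\vec w=(w,\partial_sw)$ and identify a function $W(y)$ with $(W,0)$. A \emph{solution} of \eqref{eqw} is a distributional solution such that $\vec w$ is continuous in time with values in $\cH$. By Proposition \ref{cauchy} below, each element of $\cH$ generates a unique maximal solution, defined on some interval $[0,S^*)$.

For $|d|<1$, the Lorentz transform acts on stationary solutions by
\[
\mathcal T_dW(y)=\frac{(1-|d|^2)^{\beta/2}}{(1+d\cdot y)^\beta}W(\theta_d(y)),\qquad
\theta_d(y)=\frac{d+y_\parallel+\sqrt{1-|d|^2}\,y_\perp}{1+d\cdot y},
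\]
where $y_\parallel$ and $y_\perp$ are the components of $y$ along $d$ and orthogonal to $d$. The explicit solitons are $\pm\kappa(d)$, with $\kappa(d)=\mathcal T_d\kappa_0$ and $\kappa_0=(\beta(\beta+1))^{1/(p-1)}$. We will use the following part of Theorem 1 of \cite{MZ16}.

\begin{thmA}[Merle and Zaag]
There are $\epsilon_0,K_0,\mu_0>0$ with the following property. Let $w$ be a solution of \eqref{eqw} such that
\begin{equation}\label{close}
\bar\epsilon\equiv\|\vec w(0)-\bar\omega\kappa(\bar d)\|_\cH\le\epsilon_0\quad\mbox{for some }\bar\omega=\pm1,\ |\bar d|<1 .
\end{equation}
Then $w$ is not global, or $\vec w(s)\to0$ in $\cH$, or there is $|d_\infty|<1$ with $|d_\infty-\bar d|\le K_0\bar\epsilon$ and
$\|\vec w(s)-\bar\omega\kappa(d_\infty)\|_\cH\le K_0\bar\epsilon e^{-\mu_0s}$ for all $s\ge0$.
\end{thmA}

We take $\epsilon_0\le1$ so small that \eqref{close} implies $E(\vec w(0))\le2E(\kappa_0)$. Define
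\[
\Omega(s)=\begin{cases}e^{-\alpha s/2}&\mbox{if }\alpha<2,\\ \sqrt{1+s}\;e^{-s}&\mbox{if }\alpha=2,\\ e^{-s}&\mbox{if }\alpha>2.\end{cases}
\]

\begin{thm}[Trichotomy up to twice the soliton energy, with the optimal rate]\label{th1}
Let $w$ be a maximal solution of \eqref{eqw} with $E(\vec w(0))\le2E(\kappa_0)$.\\
(i) Exactly one of the following holds:
\begin{itemize}
\item[(B)] $S^*<\infty$, and $E(\vec w(s))\to-\infty$ and $\|\vec w(s)\|_\cH\to\infty$ as $s\to S^*$;
\item[(Z)] $S^*=\infty$ and $\|\vec w(s)\|_\cH=O(e^{-\alpha s/2})$;
\item[(S)] $S^*=\infty$ and $\|\vec w(s)-\omega\kappa(d_\infty)\|_\cH=O(\Omega(s))$ for some $\omega=\pm1$ and $|d_\infty|<1$.
\end{itemize}
(ii) If \eqref{close} and (S) hold, then, with $K_1$ depending only on $N$ and $p$,
\begin{equation}\label{sharp}
\forall s\ge0,\qquad\|\vec w(s)-\bar\omega\kappa(d_\infty)\|_\cH\le K_1\bar\epsilon\,\Omega(s).
\end{equation}
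(iii) If $w(s)=w_{x_0}(s_0+s)$ for a blow-up solution $u$, any $x_0\in\R^N$ and some $s_0\ge-\log T(x_0)$, then (S) holds and $x_0$ is non-characteristic.
\end{thm}

\begin{thm}[Optimality]\label{th2}
(i) For every $\delta>0$, there is a solution with $E(\vec w(0))\le2E(\kappa_0)+\delta$ which satisfies none of (B), (Z), (S).\\
(ii) Suppose that \eqref{sharp} remains true, for $\bar d=0$ and all small $\bar\epsilon$, when $K_1\Omega$ is replaced by a function $\tilde\Omega$. Then $\tilde\Omega\ge c\,\Omega$ on $[0,\infty)$ for some $c>0$.
\end{thm}

Above the threshold, the third alternative must therefore be widened. This can be done with no assumption on the data.

\begin{thm}[Dynamics at arbitrary energy and non-degeneracy of blow-up]\label{th3}$ $\\
(i) Every maximal solution of \eqref{eqw} satisfies exactly one of (B), (Z) and
\begin{itemize}
\item[(M)] $S^*=\infty$, $\vec w$ is bounded in $\cH$, and every sequence $s_n\to\infty$ has a subsequence along which
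\begin{equation}\label{resol}
\Big\|\vec w(s_n)-\sum_{j=1}^k\mathcal T_{d_{j,n}}W_j\Big\|_\cH\to0,\qquad
\frac{1-d_{i,n}\cdot d_{j,n}}{\sqrt{m(d_{i,n})m(d_{j,n})}}\to\infty\quad(i\ne j).
\end{equation}
Here $k\ge1$, the $W_j$ are non-zero stationary solutions, and $\lim_{s\to\infty}E(\vec w(s))=\sum_jE(W_j)\ge kE(\kappa_0)$.
\end{itemize}
(ii) The sets $\mathcal B$ and $\mathcal Z$ of data leading to (B) and (Z) are open in $\cH$. The data leading to (M) form exactly the boundary of $\mathcal Z$.\\
(iii) For every blow-up solution $u$ and every $x_0\in\R^N$, $w_{x_0}$ is a solution of type (M).
\end{thm}

\begin{nb}
The remark after Theorem 1 of \cite{MZ16} leaves two points open: whether non-global solutions blow up in finite time, and whether $w_{x_0}$ can tend to zero at a characteristic point when $N\ge2$. Theorem \ref{th3} settles both. Moreover, \cite{MZ15} studies the points which are non-characteristic and at which $w_{x_0}$ converges to an explicit soliton. By Theorem \ref{th1}, the first of these conditions follows from the second.
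\end{nb}

\begin{nb}
Alternative (M) is soliton resolution along sequences. Above the energy $2E(\kappa_0)$, we do not prove that $k$ and the $W_j$ are independent of the sequence, and we do not classify the stationary solutions.
\end{nb}

The proofs rest on viewing the unit ball as the hyperbolic space $\HH^N$. Hyperbolic coordinates in a light cone are classical (see Tataru \cite{Ta}). Here they turn \eqref{eqw} into a damped Klein--Gordon equation whose ground states are the $\kappa(d)$. Two difficulties remain:\\
- the slices $\{s={\rm const}\}$ are asymptotically null for that equation, so its usual energy theory does not apply. This is why the rate involves $\alpha/2$, although the damping rate is $\alpha$;\\
- in high dimensions the nonlinearity does not map $H^1$ to $L^2$, so the sharp rate does not follow from a linear estimate in $\cH$ and Duhamel's formula.

\medskip

The rest of the paper is organized as follows:\\
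- Section \ref{sec2} sets up the hyperbolic formulation and the energy estimates;\\
- Section \ref{sec3} proves Theorem \ref{th3};\\
- Section \ref{sec4} proves Theorems \ref{th1} and \ref{th2}.\\
The Cauchy theory and the elliptic and spectral lemmas are proved in the appendices.

\section{A hyperbolic formulation for equation \eqref{eqw}}\label{sec2}
We first change the unknown and state the Cauchy theory. We then prove the weighted energy inequality which produces the exponent $\alpha/2$.

\subsection{The equation on hyperbolic space}
Let $\HH$ be the unit ball with the Klein metric. Its inverse is $m(\delta_{ij}-y_iy_j)$ and its volume element is $m^{-(N+1)/2}dy$. From now on $\nabla$, $\dv$, $\Delta$, $H^{\pm1}$, the Lebesgue norms $\|\cdot\|_\ell$, the pairing $\lr{\cdot,\cdot}$ and integrals with no measure shown refer to $\HH$. The function $\phi=-\frac12\log m=\log\cosh{\rm dist}(0,y)$ satisfies
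\[
|\nabla\phi|^2=1-m,\qquad\Delta\phi=2\gamma+m .
\]
Take $x_0=0$, $T_0=1$, and set
\[
v=m^{\beta/2}w,\qquad\sigma=s+\phi(y),\qquad f(v)=|v|^{p-1}v .
\]
Then $\tau=e^{-\sigma}=\sqrt{(1-t)^2-|x|^2}$, $v=\tau^\beta u$, and the wave operator is $\Box=\partial_\tau^2+N\tau^{-1}\partial_\tau-\tau^{-2}\Delta$. Hence $\tau^{\beta+2}\Box u=Pv$, and \eqref{eqw} reads $Pv=f(v)$, where
\begin{align}
P&=(\partial_\sigma+\alpha)^2-\Delta-\gamma^2&&\mbox{in the variables }(\sigma,y),\label{Psig}\\
P&=m\partial_s^2+(J+2\alpha)\partial_s+A&&\mbox{in the variables }(s,y).\label{Ps}
\end{align}
Here $A=-\Delta-\gamma^2+\alpha^2$ and $J=2\nabla\phi\cdot\nabla+\Delta\phi$. The operator $J$ is antisymmetric, and bounded from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$. Unless stated otherwise, we use the variables $(s,y)$.

For $c\in\R$ and $v\in H^1$, an integration by parts gives
\[
\int|\nabla v+cv\nabla\phi|^2+c(c+1)mv^2=\int|\nabla v|^2+\big((c-\gamma)^2-\gamma^2\big)v^2 .
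\]
With $c=\gamma$ we get $-\Delta\ge\gamma^2$, so $A:H^1\to H^{-1}$ is an isomorphism. With $c=\beta$ we get
\[
\|\vec w\|_\cH^2=\|\vec v\|^2\equiv\lr{Av,v}+\int mv_s^2,\qquad E=\frac12\|\vec v\|^2-\frac1{p+1}\|v\|_{p+1}^{p+1}.
\]
Every element of $\cH$ has $v\in H^1$, by the Hardy inequality $\int w^2m^{-1}\rho\,dy\le C\|(w,0)\|_\cH^2$ of \cite[Appendix B]{MZ03}. We may thus identify $\cH$ with $H^1\times L^2(m)$, in which test functions are dense. The map $\theta_d$ is an isometry of $\HH$ sending $-d$ to $0$, and $\mathcal T_d$ becomes $v\mapsto v\circ\theta_d$. The soliton $\kappa(d)$ becomes
\[
Q_d=\kappa_0(\cosh r)^{-\beta},\qquad r={\rm dist}(y,-d),\qquad\cosh r=\frac{1+d\cdot y}{\sqrt{m(d)m(y)}} .
\]

Consider the linear equation $Pv=G$ for $s>0$. Its solution is $v=v^L+RG$, where $v^L$ is the free solution with the same data and $R$ is the retarded inverse of $P$. Functions given for $s>0$ are extended by zero. By finite speed of propagation, the solution is unique among distributions, and the values of $RG$ in $\{s<S\}$, or in $\{\sigma<S\}$, depend only on those of $G$ in the same set. Multiplication by $v_s$ gives
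\begin{equation}\label{local}
\tfrac12\partial_s\big(mv_s^2+|\nabla v|^2+(\alpha^2-\gamma^2)v^2\big)+2\alpha v_s^2+\dv(v_s^2\nabla\phi-v_s\nabla v)=Gv_s,
\end{equation}
and therefore
\begin{equation}\label{linen}
\sup_{[0,S]}\|\vec v\|^2+\int_0^S\|v_s\|_2^2\,ds\le C\|\vec v(0)\|^2+C\int_0^S\|G\|_2^2\,ds .
\end{equation}
If the data and $G$ are test functions, $w$ is smooth up to $|y|=1$, and the integration is justified since $m^{\beta/2}\in L^2$. By density, \eqref{local} and \eqref{linen} hold for all data in $\cH$ and all $G\in L^2$, and $\vec v$ is continuous in $\cH$.

\begin{lem}[A Strichartz estimate]\label{strich}
If $2\le\ell\le\frac{2(N+1)}{N-1}$, then $\|RG\|_{L^\ell(\R\times\HH)}\le C\|G\|_{L^{\ell'}(\R\times\HH)}$. In particular, this holds for $\ell=p+1$.
\end{lem}

\begin{prop}[The Cauchy problem in $\cH$]\label{cauchy}
Each datum in $\cH$ generates a unique maximal solution of \eqref{eqw}, and $S^*$ is bounded from below in terms of the norm of the datum. For $s<S^*$, the flow at time $s$ is defined and continuous near that datum. Identity \eqref{local} holds with right-hand side $\partial_s|v|^{p+1}/(p+1)$, and
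\begin{equation}\label{diss}
E(\vec v(s))+2\alpha\int_0^s\|v_s\|_2^2\,ds'=E(\vec v(0)).
\end{equation}
\end{prop}
Both statements are proved in Appendix \ref{appA}.

\subsection{A weighted energy inequality}
Set $\xi=v_s+\alpha v$, $\zeta=\nabla v+(\beta v-\xi)\nabla\phi$ and
\[
e_1=m\xi^2+|\nabla v+\beta v\nabla\phi|^2+\gamma(\gamma+1)mv^2,\qquad e_2=\xi^2+|\zeta|^2+\gamma(\gamma+1)mv^2 .
\]
Note that $\int e_1$ is equivalent to $\|\vec v\|^2$.

\begin{lem}[Weighted energy inequality]\label{weight}
Let $0<\mu\le\alpha/2$, and let $g=g(\phi)$ be smooth, positive and bounded, with $0\le g'\le2\mu g$. If $Pv=G$ as above, then $\mathcal N=\int ge_1$ satisfies
\begin{equation}\label{wen}
\mathcal N'+2\mu\mathcal N+\int g'\xi^2\le2\int g\,\xi\,G .
\end{equation}
\end{lem}
\begin{proof}
Let $D$ and ${\rm Div}$ be the gradient and divergence at fixed $\sigma$. Then $\zeta=Dv+\gamma v\nabla\phi$, and \eqref{Psig} gives
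\begin{gather*}
(\partial_\sigma+\alpha)v=\xi,\qquad(\partial_\sigma+\alpha)\zeta=D\xi+\gamma\xi\nabla\phi,\\
(\partial_\sigma+\alpha)\xi={\rm Div}\,\zeta-\gamma\nabla\phi\cdot\zeta-\gamma(\gamma+1)mv+G .
\end{gather*}
Hence $(\partial_\sigma+2\alpha)e_2=2\,{\rm Div}(\xi\zeta)+2\xi G$. Put $e_3=2\xi\,\zeta\cdot\nabla\phi$, so that $e_1=e_2+e_3$ and $|e_3|\le e_2$. Since ${\rm Div}=\dv-\nabla\phi\cdot\partial_s$, we obtain
\[
\partial_se_1+2\alpha e_2-2\dv(\xi\zeta)=2\xi G .
\]
All densities are integrable on $(0,S)\times\HH$, so we may integrate against $g$:
\[
\mathcal N'+2\mu\mathcal N+\int\big[(2\alpha-2\mu)ge_2-(2\mu g-g')e_3\big]=2\int g\xi G .
\]
The bracket is at least $\big((2\alpha-4\mu)g+g'\big)e_2\ge g'\xi^2$.
\end{proof}

\begin{nb}
The computation amounts to multiplying the equation by $v_s+\alpha v$. By Proposition \ref{cauchy}, it remains valid for solutions of $Pv=f(v)$, even when $f(v)\notin L^2$, provided $f(v)v_s$ is read as a time derivative. The same is true after subtracting a smooth function from $v$, as we do in Section \ref{sec4}.
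\end{nb}

Given $|d|<1$, we will use the weight
\begin{equation}\label{defg}
g=\exp\big(2\mu\arctan(\phi-\phi(-d))\big),
\end{equation}
which is in the spirit of Alinhac's ghost weight \cite{Al}. Write $\lr r=\sqrt{1+r^2}$. Since $|\phi-\phi(-d)|\le r$, we have $C^{-1}\le g\le C$ and $g'\ge C^{-1}\lr r^{-2}$, with $C$ independent of $d$.

\begin{cor}[Local decay and stability of zero]\label{decay}$ $\\
(i) If $Pv=0$ and $0<\mu\le\alpha/2$, then, uniformly in $d$,
\[
\big\|e^{\mu s}\lr r^{-1}(|v|+|v_s|)\big\|_{L^2((0,\infty)\times\HH)}\le C(\mu)\|\vec v(0)\| .
\]
(ii) If $Pv=f(v)$ and $\|\vec v(0)\|$ is small enough, then $v$ is global and $\|\vec v(s)\|\le C\|\vec v(0)\|e^{-\alpha s/2}$.
\end{cor}
\begin{proof}
(i) Inequality \eqref{wen} with the weight \eqref{defg} gives the bound for $\xi$. Since $v(s)=e^{-\alpha s}v(0)+\int_0^se^{-\alpha(s-s')}\xi(s')ds'$ and $\mu<\alpha$, Young's inequality gives it for $v$, hence for $v_s$.

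(ii) Take $g=1$ and $\mu=\alpha/2$. As long as $\|\vec v\|$ is small, $\tilde{\mathcal N}=\mathcal N-\frac2{p+1}\|v\|_{p+1}^{p+1}$ is equivalent to $\|\vec v\|^2$, and \eqref{wen} gives $\tilde{\mathcal N}'+\alpha\tilde{\mathcal N}\le C\tilde{\mathcal N}^{(p+1)/2}$. Thus $\tilde{\mathcal N}$ stays small and $\tilde{\mathcal N}(s)\le C\tilde{\mathcal N}(0)e^{-\alpha s}$.
\end{proof}

\section{Global dynamics of equation \eqref{eqw}}\label{sec3}
We prove Theorem \ref{th3} in three subsections. We show that a lower bound on the energy bounds the solution, then we decompose bounded solutions, and finally we conclude. The overall scheme is the one known for the damped Klein--Gordon equation on $\R^N$ (see Feireisl \cite{Fe}).

\subsection{Boundedness of solutions}
Let $a\in H^1$ and $\chi\in C_c^\infty(0,S^*)$. Testing the equation against $\chi(v-a)$ gives
\begin{multline}\label{vir}
\int\chi\lr{Av-f(v),v-a}\,ds=\int\chi'\lr{mv_s,v-a}\,ds\\
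+\int\chi\big(\lr{mv_s,v_s}+\lr{v_s,(J-2\alpha)(v-a)}\big)ds .
\end{multline}

\begin{lem}[A lower bound on the energy bounds the norm]\label{bounded}
If $E(\vec v(s))$ is bounded from below on $[0,S^*)$, then $S^*=\infty$ and $\sup_s\|\vec v(s)\|<\infty$.
\end{lem}
\begin{proof}
Constants may depend on the solution here. By \eqref{diss}, $E$ is bounded and $\int_0^{S^*}\|v_s\|_2^2ds<\infty$. Setting $Y=1+\|\vec v\|^2$, we get from the bound on $E$
\begin{equation}\label{Y}
\|v\|_{p+1}^{p+1}\le CY,\qquad\lr{f(v)-Av,v}\ge\tfrac{p-1}2Y-C .
\end{equation}

{\bf Step 1: $\int_IY\,ds\le C$ for every interval $I\subset[0,S^*)$ of length at most $1$.}

Suppose first that $S^*=\infty$. Use \eqref{vir} with $a=0$ and with translates of a fixed cut-off satisfying $|\chi'|^2\le C\chi$. The claim follows from \eqref{Y} and Young's inequality.

Suppose now that $S^*<\infty$. With $a=v(s_0)$ and $\chi\ge0$, the same tools give
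\[
\int\chi Y\,ds\le CY(s_0)\int\chi\,ds+C\int\Big(\chi\|v_s\|_2^2+|\chi'|\,\|v_s\|_2\|v(s)-v(s_0)\|_2\Big)ds .
\]
For large $j$, let $I_j=[S^*-2^{-j},S^*-2^{-j-1}]$, $Y_j=\int_{I_j}Yds$ and $D_j=\int_{I_j}\|v_s\|_2^2ds$. Take $\chi=1$ on $I_j$, supported in $I_{j-1}\cup I_j\cup I_{j+1}$, with $|\chi'|\le C2^j$. Given $l\ge1$, choose $s_0\in I_{j-l}$ where $Y$ does not exceed its mean. Bounding $\|v(s)-v(s_0)\|_2$ by the Cauchy--Schwarz inequality in time, we find
\[
Y_j\le C2^{-l}Y_{j-l}+C2^{l/2}\sum_{i=j-l}^{j+1}D_i .
\]
Fix $l$ with $C2^{-l}\le\frac12$ and sum over $j$. This gives $\sum Y_j<\infty$.

{\bf Step 2: The pointwise bound.}

As in \cite{MZ03}, consider the exponent $\ell=\frac{p+3}2$. We have $|\frac d{ds}\|v\|_\ell^\ell|\le C\|v_s\|_2Y^{1/2}$, so Step 1 shows that $\|v(s)\|_\ell$ is bounded. Note that $p<5$, and put $b=\frac{2(p+3)}{5-p}>\ell$. The condition $(N-1)(p-1)<4$ means that $\frac1b>\frac12-\frac1N$. By the H\"older and Sobolev inequalities and interpolation, for every $\eta>0$,
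\[
\|v\|_{p+1}^{p+1}\le\|v\|_\ell^{p-1}\|v\|_b^2\le\eta Y+C(\eta).
\]
With \eqref{Y}, this bounds $Y$. Proposition \ref{cauchy} then gives $S^*=\infty$.
\end{proof}

\subsection{Decomposition into stationary solutions}
The next lemma is proved in Appendix \ref{appB}.

\begin{lem}[Stationary solutions of low energy]\label{stat}
If $U\in H^1\setminus\{0\}$ and $AU=f(U)$, then either $U=\pm Q_d$ for some $|d|<1$, or $E(U)>2E(\kappa_0)$.
\end{lem}

\begin{lem}[Asymptotic decomposition]\label{decomp}
Under the assumption of Lemma \ref{bounded},
\begin{equation}\label{nehari}
\|\vec v(s)\|^2-\|v(s)\|_{p+1}^{p+1}\to0\quad\mbox{as }s\to\infty,
\end{equation}
and either (Z) or (M) holds.
\end{lem}
\begin{proof}
{\bf Step 1: The solution is asymptotically stationary.}

Since $\int_s^{s+1}\|v_s\|_2^2\,ds'\to0$ and $v$ is bounded in $H^1$, the oscillation of $v$ in $L^{p+1}$ over $[s,s+1]$ tends to $0$. As $E$ converges, the oscillation of $\|\vec v\|$ also tends to $0$. Fix $\chi\in C_c^\infty(0,1)$ with integral $1$. Then \eqref{vir} with $a=0$ and $\chi(\cdot-s)$ gives \eqref{nehari}.

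Let $\bar v(s)=\int\chi(s'-s)v(s')ds'$, so that $\bar v-v\to0$ in $L^{p+1}$. Averaging the equation, written with \eqref{Ps}, gives $A\bar v-f(v)\to0$ in $H^{-1}$. Thus both $\lr{A\bar v,\bar v}$ and $\lr{A\bar v,v}$ equal $\|v\|_{p+1}^{p+1}+o(1)$. Expanding the square and using \eqref{nehari}, we get $\|\vec v-(\bar v,0)\|\to0$. Consequently
\begin{equation}\label{PS}
\int mv_s^2\to0,\qquad Av-f(v)\to0\ \mbox{ in }H^{-1}.
\end{equation}

{\bf Step 2: Extraction of the profiles.}

This is the concentration-compactness argument of Lions \cite{Li}; see \cite{BS} for hyperbolic space. We pass to subsequences freely. Let $v_n=v(s_n)$. Suppose that we have $k\ge0$ sequences of points $-d_{j,n}$, whose mutual distances tend to infinity, such that $v_n\circ\theta_{d_{j,n}}^{-1}\rightharpoonup U_j\ne0$ in $H^1$. By \eqref{PS} and Rellich's theorem, $AU_j=f(U_j)$. The remainder $z_n=v_n-\sum_jU_j\circ\theta_{d_{j,n}}$ satisfies $z_n\circ\theta_{d_{j,n}}^{-1}\rightharpoonup0$, hence
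\[
\lr{Av_n,v_n}=\sum_j\lr{AU_j,U_j}+\lr{Az_n,z_n}+o(1).
\]
Covering $\HH$ by unit balls $B$ with bounded overlap, we have
\[
\|z\|_{p+1}^{p+1}\le C\|z\|_{H^1}^2\sup_B\|z\|_{L^{p+1}(B)}^{p-1}.
\]
So if $z_n\not\to0$ in $L^{p+1}$, there is one more sequence of points, moving away from the previous ones, with a non-zero weak limit. Since $\lr{AU_j,U_j}=\frac{2(p+1)}{p-1}E(U_j)$ is bounded from below, the process stops. Then $z_n\to0$ in $L^{p+1}$, and
\[
\lr{Az_n,z_n}=\lr{Av_n,z_n}+o(1)=\lr{f(v_n),z_n}+o(1)\to0 .
\]
This proves \eqref{resol}, and \eqref{nehari} gives $\lim E=\sum_jE(U_j)$. This sum is at least $kE(\kappa_0)$ by Lemma \ref{stat}. If $k=0$ for some sequence, then (Z) holds by Corollary \ref{decay}. Otherwise (M) holds.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}
{\bf Step 1: The data of global solutions lie in the closure of $\mathcal Z$.}

We lower the vertex of the cone, as Antonini and Merle do in \cite{AM}. Let $w$ be global, with data $(w_1,w_2)$, and let $u$ be the corresponding solution in $\{0\le t<1-|x|\}$. For $\frac12\le\lambda<1$, the function $w^\lambda(s)=w_{0,\lambda}(s-\log\lambda)$ is a global solution. Its data are
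\[
\lambda^\beta\Big(w_1,\ \lambda w_2-(1-\lambda)(y\cdot\nabla_yw_1+\beta w_1)\Big)(\lambda\,\cdot).
\]
Since $\rho(y)\le\rho(\lambda y)$ and $1-\lambda\le m(\lambda y)$, this formula defines uniformly bounded operators on $\cH$. By density, $\vec w^\lambda(0)\to\vec w(0)$ as $\lambda\to1$.

Now $u(t)$ is bounded in $H^1$ near the point $(x,t)=(0,\lambda)$, and $\beta(p+1)-N=2\alpha+1$. Therefore
\[
\int|w^\lambda(s)|^{p+1}\rho\,dy\le C(\lambda)e^{-(2\alpha+1)s}.
\]
The energy of $w^\lambda$ is thus bounded from below, and \eqref{nehari} shows that $w^\lambda$ is of type (Z). By \eqref{diss}, $E\ge0$ on $\mathcal Z$, so $E(\vec w(0))\ge0$. By time translation, global solutions have non-negative energy at all times.

{\bf Step 2: Proof of (i) and (ii).}

If $S^*<\infty$, Lemma \ref{bounded} gives $E\to-\infty$, hence (B). If $S^*=\infty$, Step 1 and Lemma \ref{decomp} give (Z) or (M). In particular, (B) holds if and only if the energy is negative at some time, so $\mathcal B$ is open by continuity of the flow. The set $\mathcal Z$ is open by Corollary \ref{decay}. By Step 1, its closure is $\cH\setminus\mathcal B$.

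{\bf Step 3: Proof of (iii).}

For any $x\in\R^N$ and $T_0>0$, let $\Phi(x,T_0)\in\cH$ be the initial data of $u$ written in the similarity variables with vertex $(x,T_0)$. The map $\Phi$ is continuous. If $T_0<T(x_0)$, then $\Phi(x_0,T_0)$ generates the global solution $w_{x_0,T_0}$, up to a time shift. Since $\mathcal B$ is open, $\Phi(x_0,T(x_0))$ also generates a global solution. By continuity of the flow, this solution is $w_{x_0}$.

Suppose that it is of type (Z). Then $\Phi(x_0,T_0)\in\mathcal Z$ for some $T_0>T(x_0)$. Returning to the variables $(x,t)$, we obtain a solution of \eqref{equ} in $\{0\le t<T_0-|x-x_0|\}$ with the same data as $u$. This contradicts the definition of $T(x_0)$. Hence (M) holds. \qed

\section{The optimal rate of convergence}\label{sec4}
We first show that any exponential rate improves to $\Omega$. We then prove Theorem \ref{th1}, and finally Theorem \ref{th2}.

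\subsection{From an exponential rate to the optimal one}
Fix $|d|<1$ and set
\[
V=pQ_d^{p-1}=\frac{(\beta+1)(\beta+2)}{\cosh^2r},\qquad M=-\Delta-\gamma^2-V .
\]
The operator $M$ is self-adjoint in $L^2$, and independent of $d$ up to an isometry. The following lemma is proved in Appendix \ref{appC}.

\begin{lem}[Negative spectrum of $M$]\label{spec}
The negative spectrum of $M$ consists of the eigenvalues $-(\alpha+1-j)^2$, where $j$ is an integer and $0\le j<\alpha+1$. The corresponding orthogonal projections $\Pi_j$ have finite rank, and $|\psi|+|\nabla\psi|\le C\|\psi\|_2\,e^{-(\beta+1-j)r}$ for $\psi$ in the range of $\Pi_j$.
\end{lem}

\begin{prop}[Improvement of the rate]\label{rate}
Let $v$ be a global solution and $q=v-Q_d$. Assume that, for some $K,\nu>0$ and $\epsilon\le1$,
\begin{equation}\label{hyp}
\forall s\ge0,\qquad\|\vec q(s)\|\le K\epsilon e^{-\nu s}.
\end{equation}
Then $\|\vec q(s)\|\le C\epsilon\,\Omega(s)$ for all $s\ge0$, where $C$ depends only on $N$, $p$, $K$ and $\nu$.
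\end{prop}
\begin{proof}
We have $Pq=Vq+f_d(q)$, where $f_d(q)=f(Q_d+q)-f(Q_d)-Vq$. Let $F_d(q)=\int_0^qf_d$ and $\bar p=\min(p,2)$. Then $|f_d(q)|\le C|q|^p+C1_{\{p>2\}}Q_d^{p-2}q^2$, so that
\begin{equation}\label{nonlin}
\|f_d(q)\|_{(p+1)/p}\le C\|\vec q\|^{\bar p},\qquad\int|F_d(q)|+|qf_d(q)|\le C\|\vec q\|^{\bar p+1}.
\end{equation}
Let $\mu$ be any number such that
\begin{equation}\label{mu}
0<\mu\le\min\Big(\frac\alpha2,\frac54\Big),\qquad\mu<\frac{\bar p+1}2\,\nu .
\end{equation}
In particular $\mu<\bar p\nu$. No constant below depends on $d$.

{\bf Step 1: Reduction to a local $L^2$ estimate.}

Apply \eqref{wen} to $q$ with the weight \eqref{defg}, multiply by $e^{2\mu s}$ and integrate in time. We have $f_d(q)\xi=\partial_sF_d(q)+\alpha qf_d(q)$. After an integration by parts in $s$, the contribution of this term is $O(\epsilon^2)$, by \eqref{nonlin} and \eqref{mu}. Also $2g|\xi Vq|\le g'\xi^2+C\lr r^2V^2q^2$. Hence
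\begin{equation}\label{step1}
e^{2\mu S}\|\vec q(S)\|^2\le C\epsilon^2+C\int_0^Se^{2\mu s}\|\lr rVq\|_2^2\,ds .
\end{equation}

{\bf Step 2: The contribution of the data and of the nonlinear term.}

Write $q=q^0+q^1$, with $q^0=q^L+Rf_d(q)$ and $q^1=R(Vq)$. For $G\in H^{-1}$, let $Z[G]$ be the free solution with data $(A^{-1}G,0)\in\cH$. Then $R(1_{s>0}G)=1_{s>0}(A^{-1}G-Z[G])$. Differentiating in $s$ and superposing, we obtain
\[
Rf_d(q)(s)=-\int_0^s\big(\partial_sZ[f_d(q(s'))]\big)(s-s')\,ds' .
\]
Corollary \ref{decay} (i), Minkowski's inequality and \eqref{nonlin} now give
\begin{equation}\label{q0}
\|e^{\mu s}\lr r^{-1}q^0\|_{L^2(\R\times\HH)}\le C\epsilon+C\int_0^\infty e^{\mu s}\|f_d(q)\|_{H^{-1}}ds\le C\epsilon .
\end{equation}

{\bf Step 3: The equation for $q^1$ in hyperbolic time.}

We shift $\sigma$ by a constant, so that $\sigma=s+\phi-\phi(-d)$ and $|\sigma-s|\le r$. If $s\le S$, then $s\le\min(\sigma,S)+r$. Since $V\le Ce^{-2r}$, estimates \eqref{step1} and \eqref{q0} yield
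\begin{equation}\label{red}
e^{2\mu S}\|\vec q(S)\|^2\le C\epsilon^2+C\int_\R e^{2\mu\min(\sigma,S)}\|q^1(\sigma)\|_2^2\,d\sigma .
\end{equation}
Moreover, on all of $\R\times\HH$,
\begin{equation}\label{h}
\big((\partial_\sigma+\alpha)^2+M\big)q^1=h\equiv Vq^0,\qquad\|(1+e^{\mu\sigma})h\|_{L^2(\R\times\HH)}\le C\epsilon,
\end{equation}
and $q^1$ and $h$ vanish for $\sigma<-\phi(-d)$. Thus $q^1$ is the convolution in $\sigma$ of $h$ with $\Gamma_0(t)=1_{t>0}\,e^{-\alpha t}\sin(t\sqrt M)/\sqrt M$. Set
\[
\Gamma(t)=\Gamma_0(t)-\frac{e^t\,\Pi_0}{2(\alpha+1)}-\frac{\Pi_1}{2\alpha},\qquad t\in\R .
\]
By Lemma \ref{spec} and the spectral theorem, its operator norm in $L^2$ satisfies
\begin{equation}\label{ker}
\|\Gamma(t)\|\le C\ \ (t<0),\qquad\|\Gamma(t)\|\le C\big(e^{-t}+(1+t)e^{-\alpha t}\big)\ \ (t>0).
\end{equation}
The difference $q^1-\Gamma*h$ has the form $e^\sigma h_0+h_1$, with $h_0,h_1\in L^2(\HH)$. But $q^1\in L^2(\R\times\HH)$ by \eqref{hyp} and Lemma \ref{strich}, while $\Gamma*h\in L^2(\{\sigma>0\})$ by \eqref{h} and \eqref{ker}. Hence $h_0=h_1=0$, and
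\[
q^1=\Gamma*h .
\]

{\bf Step 4: Conclusion when $\alpha\ne2$.}

If $\mu<1$, then $e^{\mu t}\|\Gamma(t)\|$ is integrable on $\R$, so $\|e^{\mu\sigma}q^1\|_{L^2}\le C\epsilon$. By \eqref{red}, \eqref{hyp} holds with $\mu$ in place of $\nu$ and a new $K$. Since $\frac{\bar p+1}2>1$, finitely many repetitions lead to $\nu=\alpha/2$ if $\alpha<2$, which settles this case. If $\alpha\ge2$, they lead to any $\nu<1$.

If $\alpha>2$, we can then choose $\mu>1$ in \eqref{mu}. We have $\int e^\sigma\|h\|_2\,d\sigma\le C\epsilon$ by \eqref{h}, and $\|\Gamma(t)\|\le Ce^{-t}$ on $\R$. So $\|q^1(\sigma)\|_2\le C\epsilon e^{-\sigma}$. The right-hand side of \eqref{red} is then at most $C\epsilon^2e^{2(\mu-1)S}$, as required.

{\bf Step 5: The resonant case $\alpha=2$.}

We can now choose $\mu=1$. Let $\chi$ be smooth, with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. Define
\[
b=\tfrac12\,\chi*(e^\sigma\Pi_2h),\qquad z=e^{-\sigma}b(\sigma).
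\]
The function $e^t\|\Gamma(t)-\frac12\chi(t)e^{-t}\Pi_2\|$ is integrable on $\R$. Using \eqref{h}, we get
\begin{equation}\label{z1}
\|e^\sigma(q^1-z)\|_{L^2(\R\times\HH)}\le C\epsilon,\qquad\|b(\sigma)\|_2\le C\epsilon\lr\sigma^{1/2},
\end{equation}
and $\|b'\|_2+\|b''\|_2$ is $O(\epsilon)$ in $L^2\cap L^\infty(\R)$. Also $(P-V)z=e^{-\sigma}(b''+2b')$.

To return to the time $s$, we use the bound
\begin{equation}\label{unif}
\int\lr r^2e^{-2(\phi-\phi(-d))}e^{-2(\gamma+1)r}\le C .
\end{equation}
To see it, take polar coordinates around $-d$, with $\vartheta$ the angle from the direction of the origin. By the law of cosines, $e^{\phi-\phi(-d)}=\cosh r-|d|\sinh r\cos\vartheta$. This is at least $e^{-r}$, and at least $\frac14e^r\sin^2\vartheta$. Hence $e^{-2(\phi-\phi(-d))}\le Ce^{3r/2}|\sin\vartheta|^{-1/2}$. Since the radial volume density is at most $e^{2\gamma r}$, \eqref{unif} follows.

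Here $\beta-1=\gamma+1$. Lemma \ref{spec}, \eqref{unif} and $\lr\sigma\le C\lr s\lr r$ therefore give
\begin{equation}\label{z2}
\|z(s)\|_{H^1}+\|z_s(s)\|_{H^1}\le C\epsilon\,\Omega(s),\qquad\|e^s\lr r(P-V)z\|_{L^2(\R\times\HH)}\le C\epsilon .
\end{equation}
Now repeat Step 1 for $q-z$, which solves
\[
P(q-z)=V(q^0+q^1-z)-(P-V)z+f_d(q).
\]
The first two terms on the right are controlled by \eqref{q0}, \eqref{z1} and \eqref{z2}. The third produces one new integral, $\int_0^Se^{2s}\lr{f_d(q),g(z_s+2z)}ds$, which is $O(\epsilon^2)$ because $\bar p\nu>1$. Thus $\|\vec q(s)-\vec z(s)\|\le C\epsilon e^{-s}$, and \eqref{z2} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
Item (ii) follows from Theorem A and Proposition \ref{rate}.

For (i), Theorem \ref{th3} allows us to assume (M). If $\lim E=2E(\kappa_0)$, then \eqref{diss} shows that $w$ is stationary with that energy, which Lemma \ref{stat} forbids. So $\lim E<2E(\kappa_0)$. Then $k=1$ in \eqref{resol}, and $W_1$ is an explicit soliton. Thus \eqref{close} holds at some late time, and (S) follows from Theorem A and Proposition \ref{rate}.

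For (iii), Theorem \ref{th3} (iii) and item (i) give (S), with some limit $\omega\kappa(d)$. Let $\eta>0$ be small, and fix $s_1$ large. For $x$ near $x_0$, the continuity of $T$, of $\Phi$ and of the flow gives $\|\vec w_x(s_1-\log T(x))-\omega\kappa(d)\|_\cH\le\eta$. Since $w_x$ is of type (M), Theorem A keeps it within $(2K_0+1)\eta$ of $\omega\kappa(d)$ at all later times. Therefore
\begin{equation}\label{joint}
\vec w_x(s)\to\omega\kappa(d)\ \mbox{ in }\cH\quad\mbox{as }(x,s)\to(x_0,\infty).
\end{equation}
Consider $x_n\to x_0$ with $\lambda_n=|x_n-x_0|>0$, $(x_n-x_0)/\lambda_n\to e$ and $(T(x_n)-T(x_0))/\lambda_n\to l$. By \eqref{joint}, used at $x_0$ and at $x_n$, the functions $\lambda_n^\beta u(x_0+\lambda_nx,T(x_0)+\lambda_nt)$ converge in $L^2_{\rm loc}$ to
\[
\frac c{(d\cdot x-t)^\beta}\ \mbox{ in }\{t<-|x|\},\qquad\frac c{(l+d\cdot(x-e)-t)^\beta}\ \mbox{ in }\{t<l-|x-e|\},
\]
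with the same $c\ne0$. The two cones overlap, so $l=d\cdot e$. Hence $T$ is differentiable at $x_0$ with gradient $d$. As $|d|<1$, $x_0$ is non-characteristic. \qed

\subsection{Proof of Theorem \ref{th2}}
(i) The function $\lambda\mapsto E(\lambda\kappa_0)$ is maximal at $\lambda=1$ and negative at some $\Lambda>1$. As $|d|\to1$, the centers of $Q_d$ and $Q_{-d}$ separate, so
\[
E\big(\lambda(\kappa(d)-\kappa(-d))\big)\to2E(\lambda\kappa_0)\quad\mbox{uniformly for }0\le\lambda\le\Lambda .
\]
For $|d|$ near $1$, this segment of data joins $\mathcal Z$ to $\mathcal B$ and has energy at most $2E(\kappa_0)+\delta$. By connectedness, it contains a point in neither set. The corresponding solution is odd in $y$, so it does not satisfy (S).

\medskip

(ii) {\bf Step 1: Reduction to the linearized equation.}

Let $h$ solve the linearization of \eqref{eqw} at $\kappa_0$, with $\vec h(s)\to0$ in $\cH$. We claim that
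\begin{equation}\label{lin}
\|\vec h(s)\|_\cH\le\tilde\Omega(s)\|\vec h(0)\|_\cH .
\end{equation}
The solution $\kappa^*_\nu(s)=\kappa_0(1+\nu e^s)^{-\beta}$ is of type (Z) for $\nu>0$ and of type (B) for $-1<\nu<0$. By openness and connectedness, there are $\nu_n\to0$ and $\eta_n\to0^+$ such that $\vec\kappa^*_{\nu_n}(0)+\eta_n\vec h(0)$ generates a solution $w_n$ of type (S). Call its limit $\kappa(d_n)$, and let $\delta_n=|\nu_n|+\eta_n$.

By Theorem A, $d_n=O(\delta_n)$ and $(\vec w_n-\kappa_0)/\delta_n$ is bounded in $L^\infty(\cH)$. Along a subsequence, $(\kappa(d_n)-\kappa_0)/\delta_n\to c\cdot y$ for some $c\in\R^N$, and $(\vec w_n(0)-\kappa_0)/\delta_n\to a(1,1)+b\vec h(0)$ with $(a,b)\ne(0,0)$. By \eqref{nonlin} and uniqueness for the linearized equation, $(\vec w_n(s)-\kappa_0)/\delta_n$ converges weakly to $ae^s(1,1)+b\vec h(s)$ for each $s$. Passing to the limit in Theorem A and in our assumption,
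\[
\|ae^s(1,1)+b\vec h(s)-c\cdot y\|_\cH\le\min\big(K_0e^{-\mu_0s},\tilde\Omega(s)\big)\,\|a(1,1)+b\vec h(0)\|_\cH .
\]
Letting $s\to\infty$ gives $a=0$ and $c=0$. So $b\ne0$, and \eqref{lin} follows.

{\bf Step 2: Slowly decaying modes.}

We use the solutions \eqref{modes} of Appendix \ref{appC}. The choice $h=e^{-s}y_1y_2$ gives $\tilde\Omega(s)\ge e^{-s}$. This settles the case $\alpha>2$.

Next, for $\lambda>-\alpha$, consider the radial solution
\[
h_\lambda=e^{\lambda s}H_\lambda(|y|^2),\qquad H_\lambda={}_2F_1\Big(\frac{\lambda-1}2,\frac\lambda2+\beta+1;\frac N2;\cdot\Big).
\]
The Taylor coefficients of $H_\lambda$ are $O(j^{\lambda+\alpha-1})$. Hence $|H_\lambda|+m|H'_\lambda|\le Cm^{-\lambda-\alpha}$ and
\[
\|\vec h_\lambda(0)\|_\cH^2\le C\int_{|y|<1}m^{-2\lambda-\alpha-1}dy<\infty\qquad\mbox{if }\lambda<-\alpha/2 .
\]
For such $\lambda$, \eqref{lin} gives $\tilde\Omega(s)\ge e^{\lambda s}$. Letting $\lambda\to-\alpha/2$ settles the case $\alpha<2$.

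Finally, let $\alpha=2$ and $\lambda=-1-\delta$, with $0<\delta\le\frac12$. The function $H_{-1}$ is a polynomial of degree one. For $j\ge2$, the $j$-th coefficient of $H_\lambda$ contains the factor $\frac{\lambda+1}2=-\frac\delta2$. So the coefficients of $H_\lambda-H_{-1}$ are $O(\delta j^{-\delta})$ for $j\ge1$, uniformly in $\delta$. For $h=h_\lambda-h_{-1}$, this gives
\[
\|\vec h(0)\|_\cH^2\le C\delta^2\int_{|y|<1}m^{2\delta-1}dy\le C\delta .
\]
At time $s=1/\delta$, we have $e^s\vec h(s)=e^{-1}\vec h(0)-(1-e^{-1})\vec h_{-1}(0)$, whose norm is bounded from below for small $\delta$. By \eqref{lin}, $\tilde\Omega(s)\ge c\sqrt s\,e^{-s}$ for large $s$. For bounded $s$, the bound $\tilde\Omega(s)\ge e^{-s}$ suffices. \qed

\appendix
\section{The Cauchy problem in the energy space}\label{appA}
\begin{proof}[Proof of Lemma \ref{strich}]
Let $\ell=2$. By \eqref{Psig} and $-\Delta\ge\gamma^2$, $R$ is a convolution in $\sigma$ with a kernel of norm at most $1_{t>0}\,te^{-\alpha t}$. The estimate follows.

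Let $\ell=\frac{2(N+1)}{N-1}$. Strichartz's inequality \cite{St} states that $\|u\|_{L^\ell(\R^{N+1})}\le C\|\Box u\|_{L^{\ell'}(\R^{N+1})}$ for retarded solutions. The measure $dx\,dt$ is $\tau^{N+1}$ times that of $\R\times\HH$, and $\frac{N+1}\ell=\gamma$, $\frac{N+1}{\ell'}=\gamma+2$. So the inequality becomes $\|e^{\alpha\sigma}RG\|_{L^\ell}\le C\|e^{\alpha\sigma}G\|_{L^{\ell'}}$. By causality, with $\Sigma_j=\{j\le\sigma<j+1\}$,
\[
\|RG\|_{L^\ell(\Sigma_i)}\le C\sum_{j\le i}e^{-\alpha(i-j)}\|G\|_{L^{\ell'}(\Sigma_j)} .
\]
Since $\ell'\le\ell$, Young's inequality for sequences gives the estimate. The other exponents follow by interpolation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cauchy}]
{\bf Step 1: A solution in $L^{p+1}$.}

Let $X=L^{p+1}((0,S)\times\HH)$. By \eqref{linen}, $\|v^L\|_X\le CS^{1/(p+1)}\|\vec v(0)\|$. By Lemma \ref{strich}, the map $v\mapsto v^L+Rf(v)$ is a contraction of a small ball of $X$, if $S$ is small in terms of $\|\vec v(0)\|$. Its fixed point $v$ depends continuously on the data in $X$. Any solution belongs to $X$ and is a fixed point, so the same estimate gives uniqueness.

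{\bf Step 2: Bounds in $\cH$.}

Let $f_n(v)=\min(|v|,n)^{p-1}v$. This function is Lipschitz, so \eqref{linen} provides a global solution $v_n$ of $Pv_n=f_n(v_n)$ with the given data, which satisfies the corresponding energy identity. Put $B_n(S)=\sup_{[0,S]}\|\vec v_n\|^2+\int_0^S\|\partial_sv_n\|_2^2ds$. Interpolation between $L^2$ and $H^1$ gives $\delta>0$ such that
\begin{equation}\label{holder}
\|v_n(s)-v_n(s')\|_{p+1}\le C|s-s'|^\delta B_n(S)^{1/2}\qquad\mbox{for }s,s'\in[0,S].
\end{equation}
The energy identity then yields
\[
B_n(S)\le C\|\vec v(0)\|^2+C\|\vec v(0)\|^{p+1}+C\big(S^\delta B_n(S)^{1/2}\big)^{p+1}.
\]
By continuity in $S$, $B_n(S)$ is bounded in terms of $\|\vec v(0)\|$ for small $S$. Decreasing $S$ if needed, Lemma \ref{strich} gives $\|v_n-v\|_X\le C\|f_n(v)-f(v)\|_{X'}\to0$. Hence $\vec v$ is bounded and weakly continuous in $\cH$, $v_s\in L^2((0,S)\times\HH)$, and $v$ satisfies a H\"older bound like \eqref{holder}.

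{\bf Step 3: The energy identity and continuity.}

We use the classical local theory for \eqref{equ} with an energy-subcritical power \cite{GV}. Data in $H^1\times L^2(\R^N)$ generate a solution which is continuous in that space, conserves energy, and is unique among solutions bounded in that space. Conservation of energy makes it the strong limit of the solutions with truncated nonlinearity. It therefore obeys the local conservation laws of energy and momentum.

By finite speed of propagation and Strichartz's inequality, uniqueness also holds in small cones. So the function $u$ associated with $v$ agrees with such a solution near each point. Thus $\vec v$ is continuous in $H^1_{\rm loc}\times L^2_{\rm loc}$. Since $v_s$ is a combination of $u$ and its first derivatives with smooth coefficients, \eqref{local} holds with right-hand side $\partial_s|v|^{p+1}/(p+1)$.

Integrate this identity against cut-offs on $\HH$ which tend to $1$ and whose gradients tend uniformly to $0$. By Step 2, we obtain \eqref{diss}. In particular $\|\vec v(s)\|$ is continuous, so $\vec v$ is strongly continuous.

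Finally, consider a convergent sequence of data. The solutions converge in $X$, hence in $C([0,S],L^{p+1})$ by the H\"older bound. For each $s$, the pairs $(\vec v(s),v_s)$ converge weakly in $\cH\times L^2((0,s)\times\HH)$. By \eqref{diss}, the quantities $\|\vec v(s)\|^2+4\alpha\int_0^s\|v_s\|_2^2\,ds'$ converge to that of the limit, so the convergence is strong. Iterating in time completes the proof.
\end{proof}

\section{Stationary solutions of low energy}\label{appB}
We prove Lemma \ref{stat} using two results of Mancini and Sandeep \cite[Sections 2 and 5]{MS}. They hold for $N\ge2$, Sobolev-subcritical $p$ and $A=-\Delta-\lambda$ with $\lambda<\gamma^2$:\\
- every positive solution $U\in H^1$ of $AU=U^p$ is radial about some point;\\
- the infimum of $\lr{Az,z}/\|z\|_{p+1}^2$ over $H^1\setminus\{0\}$ is attained.\\
Their uniqueness theorem does not cover all our exponents when $N=2$. We therefore prove uniqueness directly, by the method of Obata \cite{Ob}.

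{\bf Step 1: Solutions of one sign.}

By elliptic regularity, the maximum principle and an isometry, we may assume that $U$ is smooth, positive and radial about $0$. The function $\tilde U=(\sinh r)^\gamma U$ is in $H^1(1,\infty)$, hence bounded. It therefore solves $\tilde U''=(\alpha^2+O(e^{-\delta r}))\tilde U$ for some $\delta>0$, so $\tilde U\sim ce^{-\alpha r}$ with $c>0$. Thus $W=m^{-\beta/2}U$ lies between two positive constants.

Put $|y|=\sin\vartheta$, $a=2\alpha+1>1$, $n=N+a=2\beta+2$ and $\varpi=\sin^{N-1}\vartheta\cos^a\vartheta$. Primes now denote derivatives in $\vartheta\in(0,\frac\pi2)$. Then $\mathcal LW=\varpi^{-1}(\varpi W')'$ is bounded. The limit of $\varpi W'$ at $\frac\pi2$ must vanish, since $W$ is bounded and $a>1$. Hence $W'$ is bounded.

In terms of $\psi=W^{-1/\beta}$ and $\Theta=\mathcal L\psi+n\psi$, the stationary equation reads
\[
\psi\,\Theta=\frac n2(\psi'^2+\psi^2)+\frac1\beta .
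\]
So $\Theta$ is bounded, and $\psi\Theta'=\psi'(n\psi''-\mathcal L\psi)$. Differentiating once more,
\[
\frac{\psi^{n-1}}{\varpi}\big(\varpi\psi^{2-n}\Theta'\big)'=n\Big(\psi''^2+(N-1)(\psi'\cot\vartheta)^2+a(\psi'\tan\vartheta)^2\Big)-(\mathcal L\psi)^2 .
\]
Now $\mathcal L\psi=\psi''+(N-1)\psi'\cot\vartheta-a\psi'\tan\vartheta$ and $1+(N-1)+a=n$. By the Cauchy--Schwarz inequality, the right-hand side is non-negative. Thus $\varpi\psi^{2-n}\Theta'$ is non-decreasing, and it vanishes at $0$. If it were positive somewhere, then $\Theta'\ge c\cos^{-a}\vartheta$ near $\frac\pi2$, and $\Theta$ would be unbounded. So it vanishes identically. Equality in the Cauchy--Schwarz inequality gives $\psi'\cot\vartheta=-\psi'\tan\vartheta$, that is $\psi'=0$. Therefore $W=\kappa_0$.

{\bf Step 2: Sign-changing solutions.}

By Step 1, the non-negative minimizers of the above quotient are the positive multiples of the $Q_d$. So if $z\ge0$ is non-zero and $\lr{Az,z}=\|z\|_{p+1}^{p+1}$, then $E(z)\ge E(\kappa_0)$, with equality only if $z=Q_d$ for some $d$. If $U$ changes sign, its positive and negative parts both satisfy this constraint, and both vanish on an open set. Hence $E(U)=E(U^+)+E(U^-)>2E(\kappa_0)$. \qed

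\section{Spectral properties of the linearized operator}\label{appC}
We prove Lemma \ref{spec} by a hypergeometric computation of the kind used in \cite{DS,Os}. We may assume that $d=0$. The function $e^{\lambda s}W(y)$ solves the linearization of \eqref{eqw} at $\kappa_0$ if and only if
\[
\Delta_yW=(y\cdot\nabla_y+\lambda-1)(y\cdot\nabla_y+\lambda+2\beta+2)W .
\]
Let $Y_l$ be a homogeneous harmonic polynomial of degree $l$. Among the products of $Y_l$ with radial functions, the solutions regular at the origin are the multiples of
\begin{equation}\label{modes}
W=Y_l(y)\;{}_2F_1\Big(\frac{\lambda+l-1}2,\ \frac{\lambda+l}2+\beta+1;\ l+\frac N2;\ |y|^2\Big).
\end{equation}
By \eqref{Psig}, the same equation says that $\psi=(\cosh r)^{-\beta-\lambda}W$ solves $M\psi=-(\lambda+\alpha)^2\psi$.

Since $V\to0$ at infinity, the negative spectrum of $M$ consists of eigenvalues of finite multiplicity. Write such an eigenvalue as $-(\lambda+\alpha)^2$ with $\lambda>-\alpha$, and expand an eigenfunction in spherical harmonics. In \eqref{modes}, the second parameter is positive, and the sum of the first two exceeds the third by $\lambda+\alpha$.

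If the first parameter is not a non-positive integer, the hypergeometric function is equivalent to $cm^{-\lambda-\alpha}$ as $|y|\to1$, with $c\ne0$. Then $\psi$ has size $e^{(\lambda+\alpha-\gamma)r}$ and is not in $L^2$. Otherwise $\lambda=1-j$ for some integer $j\ge0$, and $W$ is a polynomial. Then $|\psi|+|\nabla\psi|\le Ce^{-(\beta+1-j)r}$, so $\psi\in L^2$. Every $j<\alpha+1$ occurs, with $l=j$. \qed

\end{document}
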